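\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{asm}{Assumption}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\renewcommand{\hat}{\widehat}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\wk}{\rightsquigarrow}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathbf i}

\title{Boosting the HP Filter: Exact Rates and Limit Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent\textbf{Abstract:}
The boosted Hodrick--Prescott filter is known to recover a Brownian trend when the number of iterations $m$ grows with the sample size $n$. We find the exact rate and the limit distribution of its error, keeping the end corrections of the filter. Under the standard tuning the rate is $m^{-1/8}$ and the limit is Gaussian, inside the sample and at its ends, with drifts and breaks allowed. The largest error has a Gumbel limit, and for each moment condition on the shocks we determine the exact range of $m$ on which this holds. The two stopping rules in use behave differently. BIC selects a random multiple of $(n/\log n)^2$ iterations and gives a mixed normal error of order $(\log n/n)^{1/4}$. The ADF rule at a fixed significance level is inconsistent.}

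\begin{quote}
\emph{The HP filter produces series with spurious dynamic relations that have no basis in the underlying data-generating process.} Hamilton (2018, working paper version)
\end{quote}

\section{Introduction}

An estimate of the business cycle is what remains of a series after its trend has been removed, so any error in the trend becomes part of the measured cycle. An error that is small beside a stochastic trend can still be large beside a stationary cycle. To interpret a detrended series one therefore needs the size and the distribution of the trend error.

Given observations $x_1,\dots,x_n$, the filter of Hodrick and Prescott (1997, hereafter HP) chooses the trend $(f_t)$ to minimize
\[
\sum_{t=1}^n(x_t-f_t)^2+\lambda\sum_{t=3}^n(\Delta^2f_t)^2 .
\]
Phillips and Jin (2021) argued that conventional practice is well described by $\lambda=\mu n^4$ with $\mu>0$ fixed, and showed that the filter then fails to recover a stochastic trend. Phillips and Shi (2021, hereafter PS) proposed the boosted HP (bHP) filter, which filters the residual repeatedly. Their main theorem states that if $n^{-1/2}x_{\fl{nr}}$ converges weakly to a Brownian motion $B$, then so does the normalized trend $n^{-1/2}\hat f^{(m)}_{\fl{nr}}$ after $m\to\infty$ passes. They also treat polynomial drifts, and breaks when $m=o(n)$. These results give no rate or distribution for the error, and they do not cover the two data-driven choices of $m$ that PS recommend.

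The present paper supplies this theory. It is organized around the effective bandwidth $h=(\lambda/m)^{1/4}$. Our first result is that the error is of exact order $\sqrt h$ and converges, after rescaling, to an explicit Gaussian process. This holds on the whole range $1\ll h\ll n$, and the only addition to the setting of PS is stationarity of the increments. It extends to drifts and breaks, including the local breaks that PS left open. The second result is a Gumbel law for the largest error in the sample. With $\lambda=\mu n^4$ and $1\ll m\ll n^4$, this law holds for all linear processes with $p$ moments if and only if $m=O(n^{4-8/p}\log^4n)$. The remaining results concern the automated filter. For BIC stopping we obtain the limit laws of the number of iterations, the pointwise error and the largest error. For ADF stopping we prove that consistency holds if and only if the critical value diverges.

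Several lines of earlier work are related. The closest are Mei, Phillips and Shi (2024), who extend consistency to higher order integrated and local to unity trends, and Biswas, Sabzikar and Phillips (2022), who treat long range dependence. Knight (2021) studies the bHP filter in the frequency domain. We know of no earlier distribution theory for the bHP error. For the unboosted filter, de Jong and Sakarya (2016) and Cornea-Madeira (2017) give exact weights, and Sakarya and de Jong (2020, 2022) analyze breaks and the spectrum of the cycle at fixed $\lambda$. Spurious HP cycles were described by Harvey and Jaeger (1993) and Cogley and Nason (1995). B\"uhlmann and Yu (2003) give mean square rates for boosted splines in regression with independent errors. Our proofs borrow two ideas. One is to describe a spline smoother by an equivalent kernel (Silverman, 1984; Eggermont and LaRiccia, 2006). The other is to combine strong approximation with Gaussian extreme value theory (Bickel and Rosenblatt, 1973).

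Section 2 states the results. Section 3 compares them with the simulations reported by PS, and Section 4 concludes. All proofs are in Appendix A.

\section{The Boosted HP Filter}

\subsection{The Boosting Algorithm}

Let $D'$ be the $(n-2)\times n$ second difference matrix, $A=DD'$ and $S=(I_n+\lambda A)^{-1}$. After $m$ passes the fitted cycle and trend are
\[
\hat c^{(m)}=R_mx,\qquad \hat f^{(m)}=B_mx,\qquad R_m=(I_n-S)^m,\quad B_m=I_n-R_m .
\]
We work with these exact matrices. The matrix $R_m$ is symmetric, annihilates linear trends and commutes with time reversal. The eigenvalues of $I_n-S$ lie in $[0,1)$. Hence $\RSS(m)=\|\hat c^{(m)}\|^2$ is nonincreasing and convex in $m$, and $\tr B_m$ is increasing and concave. Put
\[
h=(\lambda/m)^{1/4},\qquad T=n/h,\qquad \rho_m(z)=\Big(\frac{mz}{1+mz}\Big)^m,\qquad \rho_\infty(z)=e^{-1/z},
\]
so that $R_m=\rho_m(h^4A)$.

On the time scale $h$ the rows of $B_m$ are described by two kernels, one for the interior and one for the ends. For $1\le m\le\infty$ and $\chi(y)=\cos y-\sin y+e^{-y}$, they are
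\[
K_m(v)=\frac1\pi\int_0^\infty\{1-\rho_m(\xi^4)\}\cos(\xi v)\,d\xi,\qquad
K_m^+(v,w)=\frac1\pi\int_0^\infty\{1-\rho_m(\xi^4)\}\chi(\xi v)\chi(\xi w)\,d\xi .
\]
With $W$ a standard Brownian motion on $\mathbb R$, define
\[
Z_m(v)=\int_{\mathbb R}K_m(v-w)\{W(v)-W(w)\}\,dw,\qquad
Z_m^+(v)=\int_0^\infty K_m^+(v,w)\{W(v)-W(w)\}\,dw .
\]
The response to a unit step is $\Psi_m(v)=\one\{v\ge0\}-\int_{-\infty}^vK_m$. It satisfies $\Psi_m(0)=1/2$ and has Fourier transform $\rho_m(\xi^4)/(\ii\xi)$. Since $Z_m(v)=\int\Psi_m(v-w)\,dW(w)$, the process $Z_m$ is stationary with covariance
\begin{equation}\label{cov}
\gamma_m(v)=\frac1\pi\int_0^\infty\frac{\rho_m(\xi^4)^2}{\xi^2}\cos(\xi v)\,d\xi .
\end{equation}
Write $\sigma_m^2=\gamma_m(0)$ and $\kappa_m=K_m(0)$, and omit the subscript when it is $\infty$. Then
\[
\sigma^2=\frac{\Gamma(5/4)}{2^{1/4}\pi}\approx0.2426,\qquad \kappa=\frac{\Gamma(3/4)}{\pi}\approx0.3901,\qquad \sigma_1^2=\frac3{8\sqrt2}\approx0.2652 .
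\]

\subsection{Asymptotic Theory}

A functional limit law is unaffected by perturbations of order $o(\sqrt n)$, so a rate cannot be derived from it alone. We add stationarity.

\begin{asm}\label{a1}
The sequence $u_t=\Delta x_t^0$ is strictly stationary with long run variance $\omega^2=\lim n^{-1}E(x_n^0-x_0^0)^2\in(0,\infty)$, and $n^{-1/2}x^0_{\fl{nr}}\wk B(r)$ in $D[0,1]$, where $B$ is Brownian motion with variance $\omega^2$.
\end{asm}

Convergence of processes indexed by $v$ means weak convergence in the uniform metric on every compact interval.

\begin{thm}\label{t1}
Let $x_t=x_t^0$ satisfy Assumption \ref{a1}. Let $\lambda$ and $m$ be any sequences such that $h\to\infty$, $h/n\to0$ and $m\to M\in\{1,2,\dots,\infty\}$.
\begin{enumerate}
\item[(a)] If $\min(t_n,n-t_n)/h\to\infty$, then $h^{-1/2}\,\hat c^{(m)}_{t_n+\fl{hv}}\wk\omega Z_M(v)$, $v\in\mathbb R$.
\item[(b)] Each of $h^{-1/2}\,\hat c^{(m)}_{n-\fl{hv}}$ and $h^{-1/2}\,\hat c^{(m)}_{1+\fl{hv}}$ converges weakly to $\omega Z_M^+(v)$, $v\ge0$.
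\item[(c)] For each $v\ge0$, $(nh)^{-1}\sum_{t=1}^{n-\fl{hv}}\hat c^{(m)}_t\hat c^{(m)}_{t+\fl{hv}}\to_p\omega^2\gamma_M(v)$.
\end{enumerate}
The limits in (a) and (b) hold jointly with the functional law for $x^0_t$, with $W$ independent of $B$. In particular, if $\lambda=\mu n^4$, $m\to\infty$ and $m=o(n^4)$, then for $0<r<1$
\begin{equation}\label{clt}
m^{1/8}\,n^{-1/2}\big(\hat f^{(m)}_{\fl{nr}}-x_{\fl{nr}}\big)\wk N\big(0,\ \mu^{1/4}\omega^2\sigma^2\big).
\end{equation}
\end{thm}

\noindent\textbf{Remarks}
\begin{description}
\item[(i)] If $x_t=f_t+c_t$ with a stationary cycle $c_t$, then \eqref{clt} also holds with the trend $f_{\fl{nr}}$ in place of $x_{\fl{nr}}$, because $c_t=o_p(\sqrt h)$. Halving the error takes $256$ times as many iterations.

\item[(ii)] Both restrictions on $m$ in \eqref{clt} are needed. For bounded $m$ the fitted trend has a smooth limit (Lemma \ref{l2}). Once $m$ reaches order $n^4$ the bandwidth is bounded and $\RSS(m)=O_p(n)$, by \eqref{basic} and monotonicity. If $1\le h=O(1)$ and the shocks are bounded, then so is $\hat c_t^{(m)}$, and there is no Gaussian limit.

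\item[(iii)] Consistency does not remove the spurious dynamics of the header quotation. By (c), the fitted cycle has sample variance of order $h\to\infty$, and its limiting correlogram does not depend on any true stationary cycle. The spectrum in \eqref{cov} peaks at $\xi^4=4-1/m$, which is a period of $2\pi\{\lambda/(4m-1)\}^{1/4}$ observations. For $m=1$ and $\lambda=1600$ this is the familiar spurious cycle of about $30$ quarters. Boosting shortens it.

\item[(iv)] The rate at the last observation is the same as in the interior, but the variance is larger. Remark \ref{rend} gives $\operatorname{var}Z^+(0)\approx1.46\,\sigma^2$.

\item[(v)] Parts (a) and (b) have analogues for fractional and $I(2)$ trends; see Remark \ref{rother}.
\end{description}

We next allow a drift with finitely many breaks,
\begin{equation}\label{drift}
g_n(t)=g_n^c(t)+\sum_{j=1}^bd_{nj}\one\{t\ge\tau_j\},\qquad \max_t|\Delta g_n^c(t)|=O_p(n^{-1/2}).
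\end{equation}
Here $\tau_j=\fl{nr_j}$ with $0<r_1<\dots<r_b<1$, and the $d_{nj}$ are constants with $d_{nj}/\sqrt n\to d_j$, possibly zero. The polynomial and broken polynomial drifts of PS have this form. A local to unity process $x_t=(1+a/n)x_{t-1}+u_t$ is covered by taking $\Delta g_n^c(t)=ax_{t-1}/n$. Put $V=\omega^2+\sum_jd_j^2$.

\begin{thm}\label{t2}
Let $x_t=g_n(t)+x_t^0$ under \eqref{drift} and Assumption \ref{a1}, with $\lambda$ and $m$ as in Theorem \ref{t1}. Then Theorem \ref{t1}(b) holds, and so does Theorem \ref{t1}(a) if $t_n/n$ stays away from $r_1,\dots,r_b$. At a break, uniformly for $v$ in compact sets,
\begin{equation}\label{break}
\hat c^{(m)}_{\tau_j+\fl{hv}}=d_{nj}\{\Psi_M(v)+o(1)\}+\omega\sqrt h\,Z_{nj}(v),\qquad Z_{nj}\wk Z_M .
\end{equation}
Moreover $\RSS(m)/(nh)\to_p\sigma_M^2V$.
\end{thm}

Since $\Psi_M(0)=1/2$, the fitted trend passes through the midpoint of a break. With $\lambda=\mu n^4$ this extends Theorem 3 of PS from $m=o(n)$ to $m=o(n^4)$. For local breaks, \eqref{break} identifies $\sqrt h$ as the critical size. Smaller breaks leave no trace in the limit, larger ones dominate it, and $d_{nj}/\sqrt h\to\delta$ gives the limit $\delta\Psi_M+\omega Z_M$.

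The largest error depends on the tails of the shocks. To study it we use the linear processes of Phillips and Solo (1992), which satisfy Assumption \ref{a1}.

\begin{asm}\label{a2}
$\Delta x_t^0=\varphi(L)\varepsilon_t=\sum_{j\ge0}\varphi_j\varepsilon_{t-j}$, where $\sum_jj|\varphi_j|<\infty$, $\varphi(1)\ne0$, and the $\varepsilon_t$ are iid with mean zero and $0<E|\varepsilon_t|^p<\infty$ for a given $p>2$.
\end{asm}

Let $\mathcal G$ have the Gumbel distribution function $\exp(-e^{-y})$, and define
\[
\mathcal M_n(m)=\frac{\max_{t\le n}\big(\hat f_t^{(m)}-x_t\big)^2}{2\omega^2\sigma^2h}-\log T-\tfrac12\log\log T+\log(\sqrt\pi\,\sigma^2).
\]

\begin{thm}\label{t3}
Let $\lambda=\mu n^4$, $m\to\infty$, $m=o(n^4)$ and $p>2$. If
\begin{equation}\label{range}
m=O\big(n^{4-8/p}\log^4n\big),
\end{equation}
then $\mathcal M_n(m)\wk\mathcal G$ for every $x_t=g_n^c(t)+x_t^0$ satisfying \eqref{drift} and Assumption \ref{a2}. If \eqref{range} fails, there is a random walk satisfying Assumption \ref{a2} for which $\max_t|\hat c_t^{(m)}|/\sqrt{h\log T}$ is not bounded in probability.
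\end{thm}

Thus on the range \eqref{range} the uniform error, end points included, is
\[
n^{-1/2}\max_{t\le n}\big|\hat f_t^{(m)}-x_t\big|=\omega\sigma\,(\mu/m)^{1/8}\big(\tfrac12\log m\big)^{1/2}\{1+o_p(1)\}.
\]

\subsection{Stopping Criterion}

In this subsection $\lambda=\mu n^4$. The drift is nonrandom and $n^{-1/2}g_n^c(\fl{nr})$ converges uniformly. Let $g$ be the limit of $n^{-1/2}g_n(\fl{nr})$ and put $B_g=g+B$. The BIC of PS is
\[
IC(m)=\frac{\RSS(m)}{\RSS(1)}+\log n\,\frac{\tr B_m}{\tr(I_n-S)} .
\]
Its first denominator has a random limit. For $y\in L_2[0,1]$ let $\mathcal Sy$ be the function $f$ that minimizes $\int_0^1(y-f)^2+\mu\int_0^1(f'')^2$. This is the limit of the HP filter with its end corrections retained. Define
\[
Q=\int_0^1(B_g-\mathcal SB_g)^2,\qquad \Theta=\Big(\frac{\kappa\,Q}{\sigma^2V}\Big)^{1/2}.
\]
Both are positive almost surely, because $\mathcal SB_g$ is smooth and $B_g$ is not.

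\begin{thm}\label{t4}
Let $x_t=g_n(t)+x_t^0$ under \eqref{drift} and Assumption \ref{a1}, and let $\hat m$ minimize $IC(m)$ over $m\ge1$.
\begin{enumerate}
\item[(a)] For $r\in(0,1)\setminus\{r_1,\dots,r_b\}$, jointly,
\[
\Big(\frac{\log n}{n}\Big)^2\hat m\wk\frac{\mu}{\Theta^4},\qquad
\Big(\frac n{\log n}\Big)^{1/4}n^{-1/2}\big(\hat f^{(\hat m)}_{\fl{nr}}-x_{\fl{nr}}\big)\wk\omega\sigma\,\Theta^{1/2}\mathcal N,
\]
where $\mathcal N$ is standard normal and independent of $\Theta$.
\item[(b)] Suppose there are no breaks and Assumption \ref{a2} holds with $p=4$. Then $\mathcal M_n(\hat m)\wk\mathcal G$, with $h$ and $T$ evaluated at $\hat m$. This limit and those in (a) also hold if $\hat m$ is the first $m$ with $IC(m+1)\ge IC(m)$.
\end{enumerate}
\end{thm}

The normalized uniform error of the BIC filter is therefore of exact order $n^{-1/4}(\log n)^{3/4}$. The selected number of iterations lies outside the range $m=o(n)$ of the break theorem in PS, and inside that of Theorem \ref{t2}.

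The second rule of PS stops when a unit root is rejected in the fitted cycle. Let $t^{(m)}$ be the $t$-ratio on $\hat c^{(m)}_{t-1}$ in the regression of $\Delta\hat c_t^{(m)}$ on $\hat c^{(m)}_{t-1}$ and $k$ lagged differences, with or without an intercept and a linear trend. For a critical value $-q_n$ put $\check m=\inf\{m:t^{(m)}<-q_n\}$, with $\hat c^{(\infty)}=0$.

\begin{thm}\label{t5}
Let $x_t=g_n^c(t)+x_t^0$ under \eqref{drift} and Assumption \ref{a1}. Suppose that either (i) $k$ is fixed and $u_t$ is ergodic, or (ii) $k\to\infty$, $k=o(\sqrt n)$, Assumption \ref{a2} holds with $p=4$, and $\varphi(z)\neq0$ on $|z|=1$. Then
\[
n^{-2}\sum_{t=1}^n\big(\hat f_t^{(\check m)}-x_t\big)^2\to_p0\quad\text{if and only if}\quad q_n\to\infty .
\]
If $q_n$ is bounded, as it is at any fixed significance level, then $\check m=O_p(1)$ and $n^{-1/2}\hat f^{(\check m)}_{\fl{nr}}$ does not converge weakly to $B_g$.
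\end{thm}

The reason is that a fixed number of passes shrinks the level of the residual and leaves its increments almost unchanged. The test then rejects while a remnant of order $\sqrt n$ is still present.

\section{Comparison with Simulations}

PS simulate a standard Gaussian random walk with $n=100$ and $\lambda=1600$ (their DGP 3). For the HP filter $h=6.32$, and Theorem \ref{t1}(c) suggests a mean squared error of $\sigma_1^2h=1.68$. As a rough calculation, substitute $1.68/n$ for $Q$ in Theorem \ref{t4}. The BIC bandwidth $\Theta\sqrt{n\log n}$ is then $3.52$, which gives the other two entries in the first row below.

\begin{center}
\begin{tabular}{lccc}
\hline
 & HP, MSE & BIC, iterations & BIC, MSE\\
\hline
Limit theory & 1.68 & 10.4 & 0.85\\
Averages reported by PS & 1.60 & 9.48 & 0.85\\
\hline
\end{tabular}
\end{center}

The calculation ignores the randomness of $Q$ and the trimming of end points in PS. It suggests that the limits are informative at ordinary sample sizes.

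\section{Conclusion}

The error of the bHP filter is governed by the bandwidth $(\lambda/m)^{1/4}$. It is asymptotically Gaussian at each date, and its maximum is asymptotically Gumbel. Of the two stopping rules, the theory supports BIC for trend estimation, though convergence is slow. It also shows that the fitted cycle needs care in interpretation, since under BIC it is dominated asymptotically by the filtered stochastic trend. We have not treated integration orders above two, and the results on the largest error, on stopping at the first local minimum of BIC, and on the ADF rule exclude level breaks.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\section{Proofs}

Throughout, $C$ and $c$ are positive constants that do not depend on $n,m,h,t,s$. Write $\br v=1+|v|$, $t^*=n+1-t$ and $K_m^e(v,w)=K_m^+(v,w)-K_m(v-w)$. Let $\delta^2y_t=y_{t+1}-2y_t+y_{t-1}$.

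\begin{lem}\label{l1}
The following hold for all large $n$, all $m\ge1$, all $1\le h\le n$ and all $1\le t,s\le n$.
\begin{enumerate}
\item[(a)] $|K_m(v)|+|K_m'(v)|+m|K_m(v)-K(v)|\le C\br v^{-5}$ for $v\in\mathbb R$, and\\ $|K_m^e(v,w)|+m|K_m^e(v,w)-K^e(v,w)|\le C\br{v+w}^{-5}$ for $v,w\ge0$.
\item[(b)] $\big|hB_m(t,s)-K_m(\tfrac{t-s}h)-K_m^e(\tfrac th,\tfrac sh)-K_m^e(\tfrac{t^*}h,\tfrac{s^*}h)\big|\le C\{h^{-1}\br{\tfrac{t-s}h}^{-5}+T^{-5}\}$.
\item[(c)] $h|B_m(t,s)|\le C\br{\tfrac{t-s}h}^{-5}$. For $m\ge2$ the same bound holds with $m(B_{m+1}-B_m)$ in place of $B_m$, both matrices having the same $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}[\textbf{Proof}]
We write $B_m$ as a mixture of HP filters with complex smoothing parameters and approximate each of those.

\emph{Step 1: the mixture.} Call $\psi$ admissible if it is analytic for $\Re\zeta>0$ and $|\psi(\zeta)|\le C\min(|\zeta|,|\zeta|^{-1})$ on the sector $|\arg\zeta|\le\pi/4$; set $\psi(0)=0$. On this sector $y=1/\zeta$ satisfies $\Re y\ge|y|/\sqrt2$, and
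\[
m\{\rho_m(\zeta)-\rho(\zeta)\}=y^2\int_0^1s\,(1+sy/m)^{-m-1}e^{-(1-s)y}\,ds .
\]
The integrand is at most $C\br y^{-3}$ in modulus for all $m\ge2$. So $m(\rho_m-\rho)$ is admissible uniformly in $m$, the case $m=1$ being immediate. Hence so is $\rho_1-\rho_m$. For $m\ge2$ we have $|\rho_m(\zeta)|\le\min(1,C|\zeta|^2)$, so $m\rho_m(\zeta)/(1+m\zeta)$ is uniformly admissible as well. Its value at $h^4A$ is $m(B_{m+1}-B_m)$.

For admissible $\psi$, Cauchy's formula on the boundary of the sector gives
\begin{equation}\label{mix}
\psi(x)=\int(1-x/\zeta)^{-1}\,\nu(d\zeta)\qquad(x\ge0)
\end{equation}
with $\nu(d\zeta)=\psi(\zeta)\,d\zeta/(2\pi\ii\zeta)$. The function $1-\rho_1(x)=(1+x)^{-1}$ has the form \eqref{mix} with a unit mass at $-1$. So $1-\rho_m=(1-\rho_1)+(\rho_1-\rho_m)$ has this form too. In every case the image of $|\nu|$ under $\zeta\mapsto|\zeta|^{1/4}$ is dominated by
\begin{equation}\label{nu}
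\bar\nu(dy)=(\text{unit mass at }1)+C\min(y^3,y^{-5})\,dy .
\end{equation}

\emph{Step 2: complex HP weights.} Let $\pi/4\le\arg z\le7\pi/4$, $a=|z|^{1/4}$ and $S_z=(I_n-A/z)^{-1}$. Let $a_1$ be the fourth root of $z$ in the first quadrant and $a_2=-\ii a_1$. Then $\Re a_j\ge ca$, $a_2^2=-a_1^2$, and $|1-x/z|\ge c(1+x/|z|)$ for $x\ge0$. Put
\[
k_z(v)=\frac14\sum_{j=1}^2a_je^{-a_j|v|},\qquad
k_z^e(v,w)=\frac{a_1e^{-a_1(v+w)}-a_2e^{-a_2(v+w)}}{4\ii}+\frac{a_1(e^{-a_1v-a_2w}+e^{-a_2v-a_1w})}{2(1+\ii)} .
\]
We claim that
\begin{equation}\label{res}
\big|S_z(t,s)-k_z(t-s)-k_z^e(t,s)-k_z^e(t^*,s^*)\big|\le C\big\{a^2e^{-c\min(a,1)|t-s|}+n^{-1}e^{-can}\big\}.
\end{equation}

First let $C_0/n\le a\le a_0$, where $a_0$ is a small constant and $C_0$ a large one. Define $\theta_j=a_j+O(a^3)$ by $2\sinh(\theta_j/2)=a_j$, and put $p_j=a_j^2/(4\sinh\theta_j)=a_j/4+O(a^3)$. For any $\alpha_j,\alpha_j^*$ the sequence
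\[
y_t=\sum_{j=1}^2y_{jt},\qquad y_{jt}=p_je^{-\theta_j|t-s|}+\alpha_je^{-\theta_jt}+\alpha_j^*e^{-\theta_jt^*}
\]
satisfies $\delta^2y_t=a_1^2(y_{1t}-y_{2t})$ and $y_t-\delta^4y_t/z=\one\{t=s\}$ on $\mathbb Z$. If $\delta^2y_t=0$ at $t=0,1,n,n+1$, then $(Ay)_t=\delta^4y_t$ for $1\le t\le n$, and so $y_t=S_z(t,s)$.

At the left end, use the condition at $t=0$ and $a^{-1}$ times the difference of the conditions at $0$ and $1$. With $\beta_j=a_je^{-a_js}/4$, these are a perturbation of
\begin{equation}\label{sys}
\alpha_1-\alpha_2=\beta_2-\beta_1,\qquad (a_1\alpha_1-a_2\alpha_2)/a=(a_1\beta_1-a_2\beta_2)/a .
\end{equation}
The coefficients of the $\alpha_j$ change by $O(a)$, the right sides change by $O(a^2e^{-cas})$, and the $\alpha_j^*$ enter with coefficients $O(e^{-can})$. The right end is symmetric. The determinant of \eqref{sys} has modulus $\sqrt2$. So for suitable $a_0$ and $C_0$ the four equations have a solution of size $O(a)$, and $(\alpha_1,\alpha_2)$ differs from the solution of \eqref{sys} by $O(a^2e^{-cas}+ae^{-can})$. For the solution of \eqref{sys}, $\sum_j\alpha_je^{-a_jt}=k_z^e(t,s)$. Finally $|e^{-\theta_jt}-e^{-a_jt}|\le Ca^2e^{-cat}$ for $t\ge0$, $t+s\ge|t-s|$, and $ae^{-can}\le Cn^{-1}e^{-can/2}$. This proves \eqref{res} on the present range.

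If $a\le C_0/n$, the spectral decomposition of $A$ and the Cauchy--Schwarz inequality give
\[
|S_z(t,s)|\le C\max_tS_{-|z|}(t,t)\le C\max_tS_{-(C_0/n)^4}(t,t)\le C/n ,
\]
the last step by the case just treated. The other terms on the left of \eqref{res} are $O(a)=O(1/n)$.

If $a\ge a_0$, put $F=I_n-A/z$. Then $F^*F$ is a band matrix with spectrum in a fixed compact subset of $(0,\infty)$. The Neumann series for its inverse shows that $S_z=(F^*F)^{-1}F^*$ has entries $O(e^{-c|t-s|})$. The other terms are $O(ae^{-c|t-s|})$. So \eqref{res} holds in all cases.

\emph{Step 3: integration.} For $G$ entire and bounded on the first quadrant, the residue theorem gives
\[
\int_0^\infty\frac{G(\xi)-\ii G(\ii\xi)}{1-\xi^4/z}\,d\xi=\frac\pi2a_2G(a_1).
\]
Apply this to $e^{\ii\xi y}$, $e^{-\xi y}$ and $e^{-\xi v+\ii\xi w}+e^{-\xi w+\ii\xi v}$, and expand $\chi(\xi v)\chi(\xi w)$. The result is
\[
k_z(v)=\frac1\pi\int_0^\infty\frac{\cos(\xi v)}{1-\xi^4/z}\,d\xi,\qquad
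k_z(v-w)+k_z^e(v,w)=\frac1\pi\int_0^\infty\frac{\chi(\xi v)\chi(\xi w)}{1-\xi^4/z}\,d\xi .
\]
With $\nu$ the measure representing $1-\rho_m$, Fubini's theorem now gives $K_m=\int k_\zeta\,d\nu$ and $K_m^e=\int k_\zeta^e\,d\nu$, while $B_m=\int S_{\zeta/h^4}\,d\nu$. Also $hk_{\zeta/h^4}(t)=k_\zeta(t/h)$, and likewise for $k^e$. By \eqref{nu}, for $v\ge0$,
\[
\int(y+y^2)e^{-c\min(y,1)v}\,\bar\nu(dy)\le C\br v^{-5},\qquad T^{-1}\int e^{-cyT}\bar\nu(dy)\le CT^{-5}.
\]
The first bound, applied also to $m(\rho_m-\rho)$, gives (a). Integrating \eqref{res} with $a=y/h$ gives (b). Since $|t-s|/h\le T$, (a) and (b) imply the first part of (c). The same argument for $m\rho_m(\zeta)/(1+m\zeta)$ gives the second part.
\end{proof}

We record some consequences, valid for $1\le h\le n$. The rows of $B_m$ sum to one, so $(R_my)_t=\sum_sB_m(t,s)(y_t-y_s)$. Under Assumption \ref{a1}, $E(x^0_t-x^0_s)^2\le C|t-s|$. Hence by (c),
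\begin{equation}\label{basic}
\max_t|(R_my)_t|\le C\min\big(\max_t|y_t|,\ h\max_t|\Delta y_t|\big),\qquad E(R_mx^0)_t^2\le Ch .
\end{equation}
Let $\one_s$ be the vector with entries $\one\{t\ge s\}$. Summing the bounds of the lemma along a row gives
\begin{equation}\label{step}
|(R_m\one_s)_t|\le C\br{\tfrac{t-s}h}^{-4},\qquad
(R_m\one_s)_t=\Psi_m(\tfrac{t-s}h)+O\big(h^{-1}+\br{\tfrac{t\wedge t^*}h}^{-4}\big).
\end{equation}
Since $\int\Psi_m^2=\sigma_m^2$, it follows from \eqref{step} and (b) that
\begin{equation}\label{trace}
\|R_m\one_s\|^2=h\sigma_m^2+O\big(1+h\br{\tfrac{s\wedge s^*}h}^{-4}\big),\qquad \tr B_m=\kappa_mT\{1+O(h^{-1}+T^{-1})\}.
\end{equation}
By (a), $\sigma_m^2=\sigma^2+O(1/m)$ and $\kappa_m=\kappa+O(1/m)$.

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
Extend $u_t$ to a stationary sequence on $\mathbb Z$ and put
\[
Y_t(w)=(x^0_{t+\fl{hw}}-x^0_t)/(\omega\sqrt h).
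\]
The law of $Y_t$ does not depend on $t$. By Assumption \ref{a1}, $Y_t\wk W$ and $EY_t(w)^2\le C\br w$.

(a) Take $t=t_n$ and let $k_n(v,w)=hB_m(t+\fl{hv},t+\fl{hw})$, set to zero outside the sample. Then
\[
\hat c^{(m)}_{t+\fl{hv}}/(\omega\sqrt h)=\int k_n(v,w)\{Y_t(v)-Y_t(w)\}\,dw .
\]
By Lemma \ref{l1}, for each $L$,
\begin{equation}\label{kconv}
\sup_{|v|\le L}\ \sup_w\ \br w^4\,|k_n(v,w)-K_M(v-w)|\to0 .
\end{equation}
Since $E\int\br w^{-4}|Y_t(w)|\,dw\le C$, we may replace $k_n(v,w)$ by $K_M(v-w)$ with uniform error $o_p(1)$. The integral over $|w|\le L'$ then converges by the continuous mapping theorem. The rest tends to zero in probability as $L'\to\infty$, uniformly in $n$ and $|v|\le L$. This proves (a).

(b) For $t=1$ and $v,w\ge0$, \eqref{kconv} holds with $K_M^+(v,w)$, and the same argument applies. For the other end, reverse time.

To prove independence, let $X_j(r)=n^{-1/2}(x^0_{j+\fl{nr}}-x_j^0)$. Let $F$ and $G$ be bounded Lipschitz functionals of paths on $[0,1]$ and $[-L,L]$. With $j_i=\fl{2Lih}$, stationarity gives, for any fixed $I$,
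\[
E\,F(X_0)G(Y_{t_n})=\frac1I\sum_{i=1}^IE\,F(X_{j_i})G(Y_{t_n+j_i}).
\]
As $j_i=o(n)$, we may replace $X_{j_i}$ by $X_0$ with error $o(1)$. The average $I^{-1}\sum_iG(Y_{t_n+j_i})$ converges in law to the average of $I$ independent copies of $G(W)$. So the left side is within $CI^{-1/2}+o(1)$ of $EF(B)\,EG(W)$. Let $I\to\infty$.

(c) Define the stationary sequence $\bar c_t=-\int K_M(w)Y_t(w)\,dw$. By \eqref{kconv}, $\hat c_t^{(m)}/(\omega\sqrt h)-\bar c_t\to0$ in mean square, uniformly over $t\wedge t^*\ge h\sqrt T$. There are $o(n)$ other dates, and \eqref{basic} applies to them. It is therefore enough to treat the average of $\bar c_t\bar c_{t+\fl{hv}}$.

The variables $(x_k^0-x_0^0)^2/k$ converge in law and their means converge to the mean of the limit, so they are uniformly integrable. Because $\bar c_t^2\le C\int\br w^{-4}\{Y_t(w)^2/\br w\}\,dw$, so are the $\bar c_t^2$. As in (a), the average of $\bar c_t\bar c_{t+\fl{hv}}$ over a block of $\fl{Lh}$ dates converges in law to $L^{-1}\int_0^LZ_M(w)Z_M(w+v)\,dw$. By uniform integrability its $L_1$ distance from $\gamma_M(v)$ converges to that of the limit. The latter tends to zero as $L\to\infty$, since $Z_M$ is Gaussian and $\gamma_M$ vanishes at infinity. Up to $o(n)$ terms, the sample average is an average of identically distributed block averages. The triangle inequality gives (c).

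Finally, \eqref{clt} is (a) at $v=0$ with $h=n(\mu/m)^{1/4}$.
\end{proof}

\begin{remark}[Other stochastic trends]\label{rother}
The weak limits in (a) and (b) used only that $Y_t$ has a continuous weak limit and that $E|Y_t(w)|\le C\br w^2$. Suppose $\Delta x_t$ is strictly stationary, $E(x_n-x_0)^2\le Cn^{2H}$ with $0<H<1$, and $n^{-H}x_{\fl{nr}}$ converges weakly to a fractional Brownian motion. Then these limits hold with $h^H$ in place of $\sqrt h$ and that process in place of $\omega W$. If instead $\Delta x_t$ satisfies Assumption \ref{a1}, first subtract the line $x_{t_n}+(t-t_n)\Delta x_{t_n}$, which $R_m$ annihilates. The limits then hold with $h^{3/2}$ in place of $\sqrt h$ and $\int_0^vW$ in place of $W(v)$.
\end{remark}

\begin{remark}[End point variance]\label{rend}
Let $\nu$ represent $1-\rho$ in \eqref{mix} and put $\alpha=(-\zeta)^{1/4}$, so that $a_{1,2}=\alpha e^{\pm\ii\pi/4}$. Then $\operatorname{var}Z^+(0)=\int_0^\infty\Psi^+(w)^2dw$, where
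\[
\Psi^+(w)=\int_w^\infty K^+(0,w')\,dw'=\int\frac{a_1e^{-a_1w}-a_2e^{-a_2w}}{a_1-a_2}\,d\nu,\qquad e^{-y^4}=\int\frac{d\nu}{1+\alpha^4y^4}.
\]
Take Mellin transforms of both identities and eliminate $\int\alpha^{-s}d\nu$. The transform of $\Psi^+$ is $\sqrt2\,\pi^{-1}\Gamma(s)\Gamma(s/4)\sin\frac{\pi s}4\sin\frac{\pi(1-s)}4$. Plancherel's formula on $\Re s=1/2$ gives
\[
\operatorname{var}Z^+(0)=\frac1{8\pi^2}\int_{\mathbb R}\frac{\sqrt2\cosh(\pi y/2)-1}{\sqrt2\cosh(\pi y/2)+1}\,\Big|\Gamma\Big(\frac18+\frac{\ii y}4\Big)\Big|^2dy\approx0.355 .
\]
\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
By \eqref{basic}, $R_mg_n^c$ is uniformly $O_p(h/\sqrt n)=o_p(\sqrt h)$. By \eqref{step}, a break at distance at least $cn$ contributes $O(\sqrt n\,T^{-4})=o(\sqrt h)$. Also $(R_m\one_{\tau_j})_{\tau_j+\fl{hv}}\to\Psi_M(v)$ uniformly on compact sets, since $\fl{hv}\ge0$ exactly when $v\ge0$. Together with Theorem \ref{t1}, this gives the weak limits and \eqref{break}.

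For $\RSS(m)$, the squared terms are given by Theorem \ref{t1}(c) and \eqref{trace}. By \eqref{basic} and \eqref{step}, the cross product of $d_{nj}R_m\one_{\tau_j}$ with $R_mx^0$ is $O_p(\sqrt n\,h^{3/2})$, and that of two different breaks is $O(nhT^{-4})$. Both are $o_p(nh)$.
\end{proof}

The next two lemmas treat a fixed number of passes and separate out the large shocks.

\begin{lem}\label{l2}
Let $\lambda=\mu n^4$, and let $y=y^{(n)}\in\mathbb R^n$ be such that $y_{\lceil nr\rceil}\to\bar y(r)$ in $L_2[0,1]$. Then $f=Sy$ satisfies $\max_t|\Delta f_t|=O(1/n)$, and $f_{\lceil nr\rceil}\to\mathcal S\bar y(r)$ uniformly.
\end{lem}

\begin{proof}[\textbf{Proof}]
Both $\|f\|$ and $\|y-f\|$ are at most $\|y\|=O(\sqrt n)$. Summing $\lambda Af=y-f$ twice gives
\[
\mu n^2\delta^2f_t=\frac1n\sum_{s<t}\frac{t-s}n(y_s-f_s)=O(1),\qquad 2\le t\le n-1 .
\]
With the bound on $\|f\|$, this bounds $f_t$ and $n\Delta f_t$. By the Arzel\`a--Ascoli theorem every subsequence has a uniform limit point $\bar f$. It satisfies $\mu\bar f''(r)=\int_0^r(r-s)(\bar y-\bar f)(s)\,ds$, and $\bar y-\bar f$ is orthogonal to linear functions because $y-f$ is. Hence $\mu\bar f^{(4)}=\bar y-\bar f$, with $\bar f''=\bar f'''=0$ at both ends. These are the first order conditions of the strictly convex problem that defines $\mathcal S\bar y$.
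\end{proof}

\begin{lem}\label{l3}
Let Assumption \ref{a2} hold. Put $\Phi_j=\sum_{i=0}^j\varphi_i$ for $j\ge0$ and $\Phi_j=0$ for $j<0$. For each $n$ the sample can be constructed together with a standard Brownian motion $W$ so that
\[
x_t^0=\ell_t+\omega_nW(t)+e_t+J_t,\qquad J_t=\sum_{s\in\mathcal J}\eta_s\Phi_{t-s}.
\]
Here $\ell$ is a linear trend, $\omega_n=\omega+O(n^{-c})$, $\max_t|e_t|=O_p(n^{1/p}\log^{-6}n)$ and $\max_{s\in\mathcal J}|\eta_s|=o_p(n^{1/p})$. The set $\mathcal J\subset\{1,\dots,n\}$ is independent of $W$ and contains each date independently, with probability $O(n^{-1}\log^{7p}n)$.
\end{lem}

\begin{proof}[\textbf{Proof}]
We have $x_t^0-x_0^0=\sum_{s=1}^t\Phi_{t-s}\varepsilon_s+O_p(1)$ uniformly in $t$. Indeed, the shocks before date $1$ contribute at most $\sum_{s\le0}|\varepsilon_s|\sum_{i>-s}|\varphi_i|$, which has finite mean.

Let $b_n=n^{1/p}\log^{-7}n$ and $\mathcal J=\{s:|\varepsilon_s|>b_n\}$. Form $\varepsilon_s'$ by replacing each $\varepsilon_s$, $s\in\mathcal J$, with an independent draw from the law of $\varepsilon_1$ given $|\varepsilon_1|\le b_n$. The $\varepsilon_s'$ are iid and independent of $\mathcal J$. Put $\eta_s=\varepsilon_s-\varepsilon_s'$. The claims about $\mathcal J$ and $\eta_s$ follow from $E|\varepsilon_1|^p<\infty$, as does $\operatorname{var}\varepsilon_1'=\operatorname{var}\varepsilon_1+O(b_n^{2-p})$. Since $\sum_{j\ge0}|\Phi_j-\varphi(1)|<\infty$,
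\[
\sum_{s=1}^t\Phi_{t-s}\varepsilon_s'=\varphi(1)\,t\,E\varepsilon_1'+\varphi(1)\sum_{s=1}^t(\varepsilon_s'-E\varepsilon_s')+O(b_n).
\]
We use Sakhanenko's (1985) theorem, as stated in Berkes, H\"ormann and Schauer (2011). For $q>2$, independent centered variables $\xi_s$ can be constructed together with independent centered normal variables $\xi_s^*$ of the same variances so that
\[
P\Big(\max_{t\le n}\Big|\sum_{s\le t}(\xi_s-\xi_s^*)\Big|>y\Big)\le C_qy^{-q}\sum_{s\le n}E|\xi_s|^q\qquad(y>0).
\]
Take $\xi_s=\varepsilon_s'-E\varepsilon_s'$ and $q=7p$, and carry out the construction independently of $\mathcal J$. The sum of moments is at most $Cnb_n^{q-p}=C(b_n\log n)^q$, so the error is $O_p(b_n\log n)$.
\end{proof}

The sequence $\Phi_j-\varphi(1)$, $j\ge0$, is summable and $O(1/\br j)$. So Lemma \ref{l1}(c) and \eqref{step} give
\begin{equation}\label{jump}
|(R_mJ)_t|\le C\max_{s\in\mathcal J}|\eta_s|\sum_{s\in\mathcal J}\big\{\br{\tfrac{t-s}h}^{-4}+h^{-1}\big\},\qquad
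\|R_mJ\|\le C\sqrt h\,|\mathcal J|\max_{s\in\mathcal J}|\eta_s| .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{t3}}]
\emph{(i) Sufficiency.} Condition \eqref{range} says $T=O(n^{1-2/p}\log n)$, which implies $n^{1/p}=O(\sqrt{h\log T})$. Put $\delta_n=\sqrt{h/\log T}$. Use Lemma \ref{l3}, and build $Z$ from $W_h(v)=h^{-1/2}W(hv)$.

The following result is due to Bickel and Rosenblatt (1973, Theorem A1 and Corollary A1), building on Pickands (1969). If a continuous centered stationary Gaussian process $Y$ has a square integrable covariance equal to $1-\beta|v|+o(|v|)$ near zero, with $\beta>0$, then
\[
\tfrac12\sup_{[0,T]}Y^2-\log T-\tfrac12\log\log T-\log(2\beta/\sqrt\pi)\wk\mathcal G .
\]
Here $\gamma(v)=O(\br v^{-4})$, because $\Psi(v)=O(\br v^{-4})$. By \eqref{cov},
\[
\sigma^2-\gamma(v)=\frac{|v|}2-\frac1\pi\int_0^\infty\{1-\rho(\xi^4)^2\}\frac{1-\cos\xi v}{\xi^2}\,d\xi=\frac{|v|}2+O(v^2).
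\]
So the result applies to $Z/\sigma$ with $\beta=1/(2\sigma^2)$, and it suffices to prove
\begin{equation}\label{goal}
\max_t|\hat c_t^{(m)}|=\omega\sqrt h\sup_{[0,T]}|Z|+o_p(\delta_n).
\end{equation}

We have $R_m\ell=0$. By \eqref{basic}, $R_me$ and $R_mg_n^c$ are uniformly $o_p(\delta_n)$. To handle $J$, fix $\vartheta\in(2/p,1)$. By passing to subsequences we may assume that $h\ge n^\vartheta$ for all $n$, or that $h<n^\vartheta$ for all $n$. In the first case $\max_t|J_t|=O_p(n^{1/p}\log^{7p}n)=o_p(\delta_n)$, so we absorb $J$ in $e$ and take $\mathcal J$ to be empty. In the second case $\log T\asymp\log n$, and the probability that two points of $\mathcal J$ lie within $h$ of each other is $O(hn^{-1}\log^{14p}n)\to0$. In both cases \eqref{jump} gives, uniformly in $t$,
\begin{equation}\label{jump2}
|(R_mJ)_t|\le o_p(\sqrt{h\log T})\,\br{\operatorname{dist}(t,\mathcal J)/h}^{-3}+o_p(\delta_n).
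\end{equation}

For the Brownian part let
\[
\Omega_k=\sup_{k\le v\le k+1}\ \sup_w\ |W_h(v)-W_h(w)|/\br{v-w}.
\]
This is an almost surely finite Gaussian supremum whose law does not depend on $k$ or $h$. By Fernique's theorem $E\exp(c\Omega_k^2)<\infty$. So the maximum over any $N\ge2$ indices chosen independently of $W$ is $O_p(\sqrt{\log N})$. Clearly $|Z(v)|\le C\Omega_{\fl v}$. Write $(R_mW)_{\lceil hv\rceil}$ as an integral, as in the proof of Theorem \ref{t1}, and integrate the bounds of Lemma \ref{l1}(a,b) against $\br{v-w}$. Uniformly for $0<v\le T$ this gives
\begin{equation}\label{gauss}
\big|(R_mW)_{\lceil hv\rceil}-\sqrt hZ(v)\big|\le C\sqrt h\,\Omega_{\fl v}\big\{h^{-1}+m^{-1}+\br{v\wedge(T-v)}^{-3}\big\}+O_p(\sqrt{\log n}).
\end{equation}
The last term is the largest oscillation of $W$ over a unit interval in $[0,n]$.

Let $\mathcal E$ be the set of $v\in(0,T]$ within $\log T$ of $0$, of $T$, or of a point of $\mathcal J/h$. It is independent of $W$ and is covered by $O_p(\log^CT)$ unit intervals. By \eqref{jump2} and \eqref{gauss}, both $\hat c^{(m)}_{\lceil hv\rceil}$ and $\sqrt hZ(v)$ are uniformly $o_p(\sqrt{h\log T})$ on $\mathcal E$. Outside $\mathcal E$ the same bounds give $\hat c^{(m)}_{\lceil hv\rceil}=\omega\sqrt hZ(v)+o_p(\delta_n)$ uniformly, since $m=\mu T^4$ and $h\ge n^c$. As $\sup_{[0,T]}|Z|$ is of exact order $\sqrt{\log T}$, both maxima occur outside $\mathcal E$ with probability tending to one. This proves \eqref{goal}.

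\emph{(ii) Necessity.} If \eqref{range} fails, $y_n=\sqrt{h\log T}$ is $o(n^{1/p})$ along a subsequence. Choose $n_i$ in it with $y_{n_i}\ge1$ and $i^{p+1}y_{n_i}^p/n_i\le2^{-i}$. Let $u_t=\varepsilon_t$ be symmetric, with mass $i/n_i$ placed on $\{\pm iy_{n_i}\}$ for each $i$ and the rest at zero. Then $E|\varepsilon_t|^p\le1$. For $n=n_i$, with probability tending to one some $s\in[n/3,2n/3]$ has $|\varepsilon_s|\ge iy_n$. Now $\hat c_s^{(m)}=\sum_j\varepsilon_j(R_m\one_j)_s$, and $(R_m\one_s)_s\to1/2$ by \eqref{step}. Condition on all absolute values and on all signs but that of $\varepsilon_s$. At least one of its two signs gives $|\hat c_s^{(m)}|\ge iy_n/3$. So $\liminf_iP(\max_t|\hat c_t^{(m)}|\ge iy_{n_i}/3)\ge1/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t4}}]
Put $h_0=\sqrt{n\log n}$ and $Q_n=n^{-2}\RSS(1)$. By Lemma \ref{l2} and the extended continuous mapping theorem, $Q_n\wk Q$ jointly with the functional law. By \eqref{trace} and monotonicity, $\tr S=O(1)$.

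\emph{(i) Part (a).} If $h/h_0\to a\in(0,\infty)$, Theorem \ref{t2} and \eqref{trace} give
\[
\sqrt{n/\log n}\ IC(m)=\frac{a\sigma^2V+o_p(1)}{Q_n}+\Big(\frac\kappa a+o(1)\Big).
\]
Both terms of $IC$ are nonnegative and monotone in $m$. So the approximation is uniform for $a$ in compact subsets of $(0,\infty)$. For the same reason, outside $1/L\le h/h_0\le L$ the left side is at least $L\min(\sigma^2V/Q_n,\kappa)+o_p(1)$. Hence the selected bandwidth $\hat h$ satisfies
\[
\hat h/h_0=\{\kappa Q_n/(\sigma^2V)\}^{1/2}+o_p(1)\wk\Theta ,
\]
which gives the limit of $\hat m=\lambda/\hat h^4$.

Define $Y=Y_{\fl{nr}}$ as in the proof of Theorem \ref{t1}, with scale $h_0$. By Lemma \ref{l1} and the drift bounds in the proof of Theorem \ref{t2},
\[
h_0^{-1/2}\hat c^{(m)}_{\fl{nr}}=-\omega\int a^{-1}K(w/a)Y(w)\,dw+o_p(1),
\]
uniformly for $a=h/h_0$ in compact sets. The independence argument for Theorem \ref{t1} shows that $(\hat h/h_0,Y)\wk(\Theta,W)$ with independent components. For given $a$, $\int a^{-1}K(w/a)W(w)\,dw$ is $N(0,a\sigma^2)$. This proves (a).

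\emph{(ii) A sharper location of $\hat m$.} Now assume the conditions of (b) and use Lemma \ref{l3}. For $\mu\le m\le n^2$ we have $c\sqrt n\le h\le n$. Write $R_mW=P\xi$, where $\xi$ is a standard normal vector and $P$ has columns $R_m\one_s$. By \eqref{trace}, $E\|P\xi\|^2=nh\sigma^2\{1+O(1/T)\}$. By \eqref{step} the absolute row and column sums of $P$ are $O(h)$, so $\|P\|\le Ch$ and
\[
\operatorname{var}\|P\xi\|^2\le2\|P\|^2E\|P\xi\|^2\le Cnh^3 .
\]
Thus $D_m=\|R_mW\|^2/(nh\sigma^2)-1$ satisfies $ED_m^2\le Cm^{-1/4}$. On the grid $m=k^{16}$ this gives $E\sum_kk^2D_{k^{16}}^2\le C$. Between grid points $\|R_mW\|$ is monotone and $h$ changes by a factor $1+O(1/k)$.

The other components satisfy $\|R_me\|=O_p(n^{3/4}\log^{-6}n)$, $\|R_mg_n^c\|\le Ch$ and \eqref{jump}, for all these $m$ at once. Put $\epsilon_m=m^{-1/16}+\log^{-6}n$. It follows that, uniformly for $\frac12\log n\le m\le n^2/2$,
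\[
\RSS(m)=\omega^2\sigma^2nh\{1+O_p(\epsilon_m)\},\qquad \tr B_m=\kappa T\{1+O(\epsilon_m)\}.
\]
By convexity or concavity, the one-step difference of each function at $m$ lies between its difference quotients over the preceding and the following $\lceil m\sqrt{\epsilon_m}\rceil$ steps. So, uniformly for $\log n\le m\le n^2/4$,
\[
IC(m+1)-IC(m)=\frac{\kappa\log n}{4mh}\{1+O(\sqrt{\epsilon_m})\}-\frac{\omega^2\sigma^2h}{4mnQ_n}\{1+O_p(\sqrt{\epsilon_m})\}.
\]
The ratio of the second leading term to the first is $(m_*/m)^{1/2}$, where
\[
m_*=\mu\{\omega^2\sigma^2n/(\kappa Q_n\log n)\}^2 .
\]
For $m\le\log n$, convexity shows that the first term of $IC$ falls by at least its fall at $\lceil\log n\rceil$, which is of order $\log^{-5/4}n$. The penalty rises by at most $C\log n/n$. Hence, with probability tending to one, $IC$ decreases strictly for $m\le m_*(1-\log^{-2}n)$ and increases strictly for $m_*(1+\log^{-2}n)\le m\le n^2/4$. By (a), every global minimizer is below $n^2/4$ with probability tending to one. So for both definitions of $\hat m$,
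\begin{equation}\label{sharp}
\hat m/m_*=1+O_p(\log^{-2}n),
\end{equation}
and the proof of (a) applies to both.

\emph{(iii) The largest error.} We replace $\hat m$ by a nearby index that is independent of the local fluctuations. Let $\Pi$ denote linear interpolation over $N=\lceil n^{1/4}\rceil$ equal subintervals of $[0,n]$. Put
\[
\tilde Q_n=n^{-2}\|R_1(g_n^c+\omega\Pi W)\|^2,\qquad \tilde m=\lceil m_*Q_n^2/\tilde Q_n^2\rceil .
\]
Then $\tilde m$ is a function of $\Pi W$ alone. Since $\max_t|x_t^0-\ell_t-\omega\Pi W(t)|=O_p(n^{1/2-c})$, we have $\tilde Q_n=Q_n+O_p(n^{-c})$. So \eqref{sharp} holds with $\tilde m$ in place of $m_*$.

With $W'$ an independent Brownian motion, $\bar W=W-\Pi W+\Pi W'$ is a Brownian motion on $[0,n]$; extend it independently to $\mathbb R$. Then $\bar W$, $\mathcal J$ and $\tilde m$ are independent. The slope of $W-\bar W$ is uniformly $O_p(\sqrt{N\log n/n})$. By \eqref{basic}, $R_{\tilde m}(W-\bar W)$ is uniformly $O_p(n^{1/8}\log n)=o_p(\delta_n)$. We may therefore repeat the proof of Theorem \ref{t3} with $\bar W$ and $\tilde m$. Its bounds on $e$ and $\eta_s$ do not involve $m$. Its statements about $(\bar W,\mathcal J)$ hold along every deterministic sequence with $h\asymp h_0$, and so hold at $\tilde m$ by conditioning. Thus $\mathcal M_n(\tilde m)\wk\mathcal G$.

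Finally put $y=x-\ell$. The bounds on $\Omega_k$, $e$ and $\eta_s$, and the separation of $\mathcal J$, give $|y_t-y_s|\le O_p(\sqrt{h_0\log n})\br{(t-s)/h_0}$ uniformly in $t,s$. The matrices $B_{m+1}-B_m$ annihilate linear trends, so Lemma \ref{l1}(c) yields
\[
\max_t\big|\hat c_t^{(\hat m)}-\hat c_t^{(\tilde m)}\big|=O_p\big(|\hat m/\tilde m-1|\sqrt{h_0\log n}\big)=o_p(\delta_n).
\]
The change in $h$ and $T$ alters $\mathcal M_n$ by $O_p(1/\log n)$. Hence $\mathcal M_n(\hat m)\wk\mathcal G$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t5}}]
Fix $m$ and write $c_t=\hat c_t^{(m)}$ and $v_t=\Delta c_t$. Applying Lemma \ref{l2} $m$ times gives, in the uniform metric,
\begin{equation}\label{fixed}
n^{-1/2}c_{\lceil nr\rceil}\wk U_m=(I-\mathcal S)^mB_g,\qquad \max_t|\Delta\hat f_t^{(m)}|+\max_t|v_t-u_t|=O_p(n^{-1/2}).
\end{equation}
The path $U_m-B$ is Lipschitz, so $\int U_m^2>0$ almost surely. By \eqref{basic} and Fatou's lemma, $\sup_rEU_m(r)^2\le Cm^{-1/4}$ for $m\ge\mu$.

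\emph{(i) The limit of $t^{(m)}$.} Let $\Gamma_j=Eu_tu_{t-j}$. All Toeplitz matrices $(\Gamma_{i-j})$ are nonsingular, since a finitely supported spectral measure is incompatible with $0<\omega^2<\infty$. Let $\sum_{j=0}^k\pi_ju_{t-j}$, with $\pi_0=1$, be the linear prediction error of order $k$, and let $s_k^2$ be its variance. The Yule--Walker polynomial has no zeros in the closed unit disc, so $\pi(1)=\sum_j\pi_j>0$. In case (ii) of the theorem the autocovariances are summable and the spectral density is positive. Then $(\pi_j)$ converges in $\ell_1$ to the coefficients of the infinite order prediction error (Baxter, 1962). In both cases $\omega_*=\lim s_k/\pi(1)$ exists in $(0,\infty)$.

Omit the deterministic regressors for now. Sums run over $k+2\le t\le n$. Put $\hat\Gamma_{ij}=n^{-1}\sum v_{t-i}v_{t-j}$, and let $\hat\pi$ be the least squares analogue of $\pi$ computed from $v$. Telescoping gives, for $0\le j\le k$,
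\[
N_j:=\frac1n\sum c_{t-1}v_{t-j}=\frac{c_{n-j}^2-c_{k+1-j}^2}{2n}+\hat\beta_j ,
\]
where $\hat\beta_0=-\hat\Gamma_{00}/2$ and $\hat\beta_j=\hat\Gamma_{jj}/2+\sum_{i=1}^{j-1}\hat\Gamma_{ij}$ for $j\ge1$. The population values are given by $\beta_0=-\Gamma_0/2$ and $\beta_{j+1}-\beta_j=\Gamma_j$. Extended to all $j\in\mathbb Z$, they satisfy $\beta_j+\beta_{-j}=-\Gamma_j$. By the Yule--Walker equations, $\sum_j\pi_j\beta_{j-i}$ is the same for $i=0,\dots,k$. Therefore
\[
\pi(1)\sum_j\pi_j\beta_j=\sum_{i,j}\pi_i\pi_j\beta_{j-i}=-\frac12\sum_{i,j}\pi_i\pi_j\Gamma_{j-i}=-\frac{s_k^2}2 .
\]

For fixed $k$, $\hat\Gamma_{ij}\to_p\Gamma_{i-j}$ by \eqref{fixed} and the ergodic theorem. For growing $k$, each $\hat\Gamma_{ij}-\Gamma_{i-j}$ is a term of mean square at most $C/n$ plus a term that is uniformly $O_p(n^{-1/2})$. The Toeplitz matrices have eigenvalues bounded away from zero, and $\sum_j|\pi_j|+\max_j|\beta_j|\le C$. Hence the sample moment matrix has error $O_p(k/\sqrt n)$ in norm, and
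\[
\|\hat\pi-\pi\|=O_p(\sqrt{k/n}),\qquad \|\hat\beta-\beta\|=O_p(k^{3/2}/\sqrt n),\qquad \sum_j|\pi_j||\hat\beta_j-\beta_j|=O_p(k/\sqrt n).
\]
In both cases it follows that
\[
\sum_j\hat\pi_jN_j=\pi(1)\frac{c_n^2-c_1^2}{2n}-\frac{s_k^2}{2\pi(1)}+o_p(1).
\]
Projecting out the lagged differences lowers $\sum c_{t-1}^2$ by $O_p(n\sum_jN_j^2)=o_p(n^2)$, and the residual variance is $s_k^2+o_p(1)$. The partitioned regression formula gives
\begin{equation}\label{adf}
t^{(m)}\wk\frac{U_m(1)^2-U_m(0)^2-\omega_*^2}{2\omega_*(\int_0^1U_m^2)^{1/2}} .
\end{equation}
Deterministic regressors do not change this limit. The full vector $c$ is orthogonal to linear trends, so $n^{-1}\sum(1,t/n)c_{t-1}=O_p((k+1)/\sqrt n)$. Summation by parts gives $n^{-1}\sum(1,t/n)v_{t-j}=O_p(n^{-1/2})$ uniformly in $j$. Projecting out these regressors therefore changes $\hat\Gamma_{ij}$ by $O_p(1/n)$, $N_j$ by $O_p((k+1)/n)$ and $\sum c_{t-1}^2$ by $o_p(n)$, all uniformly.

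\emph{(ii) The stopping time.} The right side of \eqref{adf} is finite, and it tends to $-\infty$ in probability as $m\to\infty$. Suppose $q_n$ is bounded above along a subsequence. Since $P(\check m>m)\le P(t^{(m)}\ge-q_n)$, we have $\check m=O_p(1)$ along it. On $\{\check m\le m\}$,
\[
n^{-2}\RSS(\check m)\ge n^{-2}\RSS(m)\wk\int_0^1U_m^2>0,
\]
so consistency fails. By \eqref{fixed}, every weak limit of $n^{-1/2}\hat f^{(\check m)}_{\fl{nr}}$ then has Lipschitz paths, and so differs in law from $B_g$. If instead $q_n\to\infty$, then \eqref{adf} gives $P(\check m>m)\to1$ for every $m$. On that event $\RSS(\check m)\le\RSS(m)$. Since $E\int U_m^2\to0$, it follows that $n^{-2}\RSS(\check m)\to_p0$.
\end{proof}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Baxter, G. (1962). An asymptotic result for the finite predictor. \emph{Mathematica Scandinavica} 10, 137--144.
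\item Berkes, I., S. H\"ormann and J. Schauer (2011). Split invariance principles for stationary processes. \emph{Annals of Probability} 39, 2441--2473.
\item Bickel, P. J. and M. Rosenblatt (1973). On some global measures of the deviations of density function estimates. \emph{Annals of Statistics} 1, 1071--1095.
\item Biswas, E., F. Sabzikar and P. C. B. Phillips (2022). Boosting the HP filter for trending time series with long range dependence. Cowles Foundation Discussion Paper 2347.
\item B\"uhlmann, P. and B. Yu (2003). Boosting with the $L_2$ loss: regression and classification. \emph{Journal of the American Statistical Association} 98, 324--339.
\item Cogley, T. and J. M. Nason (1995). Effects of the Hodrick--Prescott filter on trend and difference stationary time series. \emph{Journal of Economic Dynamics and Control} 19, 253--278.
\item Cornea-Madeira, A. (2017). The explicit formula for the Hodrick--Prescott filter in a finite sample. \emph{Review of Economics and Statistics} 99, 314--318.
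\item de Jong, R. M. and N. Sakarya (2016). The econometrics of the Hodrick--Prescott filter. \emph{Review of Economics and Statistics} 98, 310--317.
\item Eggermont, P. P. B. and V. N. LaRiccia (2006). Uniform error bounds for smoothing splines. arXiv:math/0612776.
\item Hamilton, J. D. (2018). Why you should never use the Hodrick--Prescott filter. \emph{Review of Economics and Statistics} 100, 831--843.
\item Harvey, A. C. and A. Jaeger (1993). Detrending, stylized facts and the business cycle. \emph{Journal of Applied Econometrics} 8, 231--247.
\item Hodrick, R. J. and E. C. Prescott (1997). Postwar U.S. business cycles: an empirical investigation. \emph{Journal of Money, Credit and Banking} 29, 1--16.
\item Knight, K. (2021). The boosted Hodrick--Prescott filter, penalized least squares, and Bernstein polynomials. Working paper, University of Toronto.
\item Mei, Z., P. C. B. Phillips and Z. Shi (2024). The boosted HP filter is more general than you might think. \emph{Journal of Applied Econometrics} 39. arXiv:2209.09810.
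\item Phillips, P. C. B. and S. Jin (2021). Business cycles, trend elimination, and the HP filter. \emph{International Economic Review} 62, 469--520.
\item Phillips, P. C. B. and Z. Shi (2021). Boosting: why you can use the HP filter. \emph{International Economic Review} 62, 521--570. arXiv:1905.00175.
\item Phillips, P. C. B. and V. Solo (1992). Asymptotics for linear processes. \emph{Annals of Statistics} 20, 971--1001.
\item Pickands, J. (1969). Upcrossing probabilities for stationary Gaussian processes. \emph{Transactions of the American Mathematical Society} 145, 51--73.
\item Sakarya, N. and R. M. de Jong (2020). A property of the Hodrick--Prescott filter and its application. \emph{Econometric Theory} 36.
\item Sakarya, N. and R. M. de Jong (2022). The spectral analysis of the Hodrick--Prescott filter. \emph{Journal of Time Series Analysis} 43.
\item Sakhanenko, A. I. (1985). Estimates in the invariance principle (in Russian). \emph{Trudy Instituta Matematiki, Novosibirsk} 5, 27--44.
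\item Silverman, B. W. (1984). Spline smoothing: the equivalent variable kernel method. \emph{Annals of Statistics} 12, 898--916.
\end{list}}

\end{document}
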